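# A short deterministic construction of a robust additive basis with no minimal subbasis

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Larsen and M. Larsen showed, by a probabilistic construction, that there is an additive basis in which every large integer $m$ has more than $\varepsilon\log m$ representations but which contains no minimal subbasis. We give a short deterministic proof that uses only congruences and counting. It also raises the admissible constant from $\varepsilon\approx0.042$ to any $\varepsilon<1/\log 2\approx1.44$.

## 1. Introduction

For $A\subset\mathbb N=\{1,2,\dots\}$, let $r_A(m)$ be the number of *representations* $m=a+a'$ with $a,a'\in A$, where the order of the summands is ignored. The set $A$ is a *basis* if $r_A(m)>0$ for all large $m$. A basis is *minimal* if no proper subset of it is a basis.

### Previous results

Erdős and Nathanson [1] proved that $A$ contains a minimal basis if $r_A(m)>c\log m$ for all large $m$, for some $c>1/\log(4/3)\approx3.48$. They conjectured that this fails for small $c>0$. In [2] they constructed, for each fixed $t$, a basis with no minimal subbasis and with $r_A(m)\ge t$ for all large $m$.

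D. Larsen and M. Larsen [5] proved the conjecture, with the stated constant $15/(512\log2)\approx0.042$. D. Larsen [4] later gave another random construction, which yields bases with $r_A(m)\to\infty$ and no minimal subbasis, but he does not claim logarithmic growth for it. Turturean [6] used the construction of [5] to treat higher orders. The proof in [5] is the simplest earlier proof of the conjecture that we know of.

### What is new

We give a self-contained, deterministic proof of the following.

**Theorem.** *There is a set $A\subset\mathbb N$ such that*

1. *$r_A(m)\ge(1-o(1))\log_2m$ as $m\to\infty$;*
2. *every basis $D\subset A$ remains a basis when any finite set is removed from it. In particular, $A$ contains no minimal basis.*

This gives the main theorem of [5] for every $\varepsilon<1/\log2$. The critical constant in the Erdős–Nathanson theorem therefore lies between $1/\log2$ and $1/\log(4/3)$.

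### Method

We keep the forcing mechanism of [2] and [5]. Certain integers $b$, the *canaries*, have only the representations $s+(b-s)$ with $s$ in a prescribed set $S_b$. Every subbasis must then meet $S_b$ for all large $b$. As in [5], the sets $S_b$ are transversals of representations of smaller integers.

The difficulty is to accommodate very many canaries while all other integers keep many representations. In [5] this is done by taking a thin random basis, choosing random canaries and deleting their summands. Controlling the damage takes most of that paper. It requires Chernoff bounds, the Borel–Cantelli lemma, and an estimate for systems of linear equations in a random set, proved by summing over orbits of a dihedral group.

We avoid all of this by taking the canaries of each stage to be multiples of one modulus $g$. Below $g$ we take an interval with a small set $F$ of holes, and above $g$ we take the residue classes $-F$. These classes contribute nothing to the canaries, because $F$ is missing. They give many representations to the non-multiples of $g$, because a nonzero translate of $F$ is almost disjoint from $F$. (Reflecting the missing elements about a single canary also occurs in the random construction of [4].)

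No outside result is used below. All intervals are intervals of integers, and $U-V=\{u-v:u\in U,\ v\in V\}$.

## 2. Representing the other integers

For $n\ge5$ put
$$L_n=2^{n!},\qquad g_n=L_n^5 .$$
Since $L_{n+1}=L_n^{n+1}$, each term of the sequence $L_5<g_5<L_6<g_6<\cdots$ divides the next. Split the interval $(g_n,g_{n+1}]$ into the canaries and the rest:
$$B_n=\{2g_n,\,3g_n,\,\dots,\,L_{n+1}\},\qquad M_n=(g_n,g_{n+1}]\setminus B_n .$$
Note that $|B_n|=L_n^{n-4}-1$.

For the holes we use a simple variant of the Erdős–Turán Sidon set [3]:
$$F_n=\{\,iL_n^3+i^2L_n:\ 1\le i\le L_n\,\}.$$
It consists of $L_n$ multiples of $L_n$, all lying in $[L_n,g_n/2)$. *Every nonzero integer is a difference of two elements of $F_n$ in at most one way.* Indeed, for $i<j$, dividing the difference $(j-i)L_n^3+(j^2-i^2)L_n$ by $L_n^3$ with remainder recovers $j-i$ and $j^2-i^2$, and hence $i$ and $j$.

Define
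$$X_n=[L_n,g_n)\setminus F_n,\qquad C=\bigcup_{n\ge5}\bigl(X_n\cup(B_n-F_n)\bigr).$$

**Lemma 1.** *Every $m\in M_n$ has at least $L_n/2-1$ representations with both summands in $C\cap[L_n,g_{n+1})$.*

*Proof.* Write $L=L_n$ and $g=g_n$. It suffices to find $L-2$ elements $x\in X_n$ with
$$m-x\in X_n\cup(B_n-F_n)\cup X_{n+1},$$
since each representation arises from at most two values of $x$. As $F_{n+1}$ consists of multiples of $g$,
$$X_{n+1}\text{ contains every non-multiple of }g\text{ in }[L_{n+1},g_{n+1}).\tag{1}$$

Suppose first that $g\mid m$. Since $m\notin B_n$, we have $m\ge L_{n+1}+g$. By (1), all $g-2L\ge L$ elements $x\in X_n$ work.

Now suppose that $g\nmid m$. For $f\in F_n$, let $x_f\in[0,g)$ be the residue of $m+f$ modulo $g$. These $L$ numbers are distinct.

- At most one $x_f$ is less than $L$, because they are all congruent to $m$ modulo $L$.
- At most one $x_f$ lies in $F_n$. Indeed, if $x_f=f'\in F_n$, then $f'-f\equiv m\pmod g$ and $|f'-f|<g/2$. This determines the nonzero integer $f'-f$, and hence $f$.

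So $x_f\in X_n$ for at least $L-2$ values of $f$. For each of them, $m-x_f$ is positive and congruent to $-f$ modulo $g$, so it equals $jg-f$ for some $j\ge1$. If $j=1$, it lies in $(g/2,g)\subset X_n$. If $jg\in B_n$, it lies in $B_n-F_n$. Otherwise $jg\ge L_{n+1}+g$, and it lies in $X_{n+1}$ by (1). ∎

## 3. Representing the canaries

Put $k_n=(n-5)\,n!$, so that $2^{k_n}=L_n^{n-5}$. Since $k_n\le n^3(n-2)!$ and $L_{n-2}=2^{(n-2)!}$, we can fix $n_0\ge7$ such that $k_n\le L_{n-2}/2-1$ for all $n\ge n_0$.

Let $n\ge n_0$. For each $m\in M_{n-2}$, select $k_n$ of the representations given by Lemma 1. An *$n$-transversal* is a set formed by taking one $m\in M_{n-2}$ and choosing one summand from each of its selected representations.

Distinct representations of $m$ share no summand, and $g_{n-1}<L_n$. So every $n$-transversal is a $k_n$-element subset of $C\cap[L_{n-2},L_n)$. The number of $n$-transversals is positive and at most
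$$g_{n-1}\,2^{k_n}<L_n\cdot L_n^{n-5}=|B_n|+1 .$$
We can therefore assign an $n$-transversal $S_b$ to each $b\in B_n$ so that **every $n$-transversal is used at least once**. For $b\in B_n$ with $5\le n<n_0$, put $S_b=\varnothing$.

Our set is
$$A=\bigcup_{n\ge5}(X_n\cup Y_n),\qquad\text{where}\quad Y_n=\{\,b-w:\ b\in B_n,\ w\in F_n\cup S_b\,\}.$$
It contains $C$. Every $w$ in the definition of $Y_n$ lies in $(0,g_n/2)$, so $Y_n\subset(g_n,L_{n+1})$. Consequently
$$A\cap[L_n,g_n)=X_n,\qquad A\cap[g_n,L_{n+1})=Y_n.\tag{2}$$

**Lemma 2.** *The representations of $b\in B_n$ in $A$ are exactly $s+(b-s)$ with $s\in S_b$. In particular, $r_A(b)=|S_b|$.*

*Proof.* These are representations in $A$ because $s\in C$ and $b-s\in Y_n$. They are distinct because $s<b-s$.

Conversely, let $b=u+v$ with $u,v\in A$ and $u\le v$. Then $g_n\le v<L_{n+1}$, so by (2) we have $v=b'-w$ with $b'\in B_n$ and $w\in F_n\cup S_{b'}$. Hence $u\equiv w\pmod{g_n}$, where $0<w<g_n/2$.

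All elements of $Y_n$ have residues in $(g_n/2,g_n)$, so $u\notin Y_n$. By (2) this forces $u<g_n$. Thus $u=w$ and $b'=b$. Finally, $A\cap F_n=\varnothing$ by (2), so $u\in S_b$. ∎

## 4. Proof of the Theorem

The finite sets $B_n\cup M_{n-2}$, for $n\ge n_0$, cover all large integers.

**Part 1.** Let $m\in B_n\cup M_{n-2}$ with $n\ge n_0$. Lemmas 1 and 2 give $r_A(m)\ge k_n$. Since $\log_2m\le\log_2L_{n+1}=(n+1)!$, we get
$$r_A(m)\ge\frac{n-5}{n+1}\,\log_2m .$$
As $n\to\infty$ when $m\to\infty$, this proves part 1.

**Part 2.** Let $D\subset A$ be a basis, and let $n\ge n_0$ be large enough that $B_n\subset D+D$. We claim that
$$\text{every element of }B_n\cup M_{n-2}\text{ is a sum of two elements of }D\cap[L_{n-2},\infty).\tag{3}$$

For $b\in B_n$, Lemma 2 gives an $s\in S_b$ with $s\in D$ and $b-s\in D$. Both summands are at least $L_{n-2}$, so (3) holds for $b$. This also shows that $D$ meets every $n$-transversal.

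Now let $m\in M_{n-2}$. If each selected representation of $m$ had a summand outside $D$, then choosing one such summand from each would give an $n$-transversal disjoint from $D$. So some selected representation lies entirely in $D$. Its summands are at least $L_{n-2}$, which proves (3).

Any finite set $E$ lies below $L_{n-2}$ for all large $n$. By (3), every large integer is then a sum of two elements of $D\setminus E$. Hence $D\setminus E$ is a basis. ∎
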